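\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{define}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{\textbf{Common Agency with Non-Delegation:\\ A Short Proof and a Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The menu theorem reduces common agency with delegated contracts to a game in menus. \citet{hx} state a generalization to non-delegated contracts for three information structures. We give a short proof that compares contracts by counting their messages. It establishes their theorem as stated for the two structures with private communication. For the third, with public communication, we show that the stated equality is false. One inclusion survives, and the same proof restores equality once a recommendation names an action for every principal who hears it.
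\end{abstract}

\section{Introduction}

Common agency describes lobbying, non-exclusive lending and other settings in which several principals contract with one agent. Its analysis relies on the menu theorem of \citet{peters} and \citet{ms}: whatever mechanisms are available, one may study the game in which each principal lets the agent pick from a set of actions. The theorem concerns delegated contracts, under which the agent's message settles the principal's action.

\subsection{Non-delegated contracts and recommendations}

Under a non-delegated contract, a message selects a menu of actions, and the principal then chooses within it. What he has seen by that time matters. Contracts may be announced publicly or privately, and messages may be communicated publicly or privately.

\citet{hx}, henceforth HX, propose canonical contracts for this setting. The agent chooses a menu and may add a non-binding recommendation of an action in it. They use one class of such contracts, $C^R$, on the equilibrium path, and a smaller class, $C^F$, for deviations. Their main result (Theorem 2 in HX) asserts that these classes yield exactly the equilibrium allocations of the unrestricted game in three models: private communication with either kind of announcement, and public communication with public announcement.\footnote{Numbered references to HX are to the arXiv version of September 2023.}

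\subsection{Our results}

We address three questions.
\begin{gather*}
\text{(1) Is there one short argument for both inclusions and all three models?}\\
\text{(2) Does the theorem hold as stated under public communication?}\\
\text{(3) Where it does not, what should replace it?}
\end{gather*}

The answer to the first question is yes. A principal with menu $E$ has at most $|E|$ responses, so $|E|$ messages can reproduce anything that more messages achieve. Proposition \ref{prop:cover} turns this remark into a way of moving an equilibrium from one contract space to another. We apply it once in each direction. This replaces the two propositions and four lemmas through which HX proceed, and we use none of their results. Under private communication we obtain their theorem at full strength (Theorem \ref{thm:main}).

The answer to the second question is no. \emph{We do not prove the third case as stated, because it is false} (Theorem \ref{thm:counter}). A public message to one principal can guide another, and a recommendation of the addressee's own action may be too coarse for that purpose. Our example also contradicts Theorem 5 in HX, which concerns private announcement with public communication.

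For public announcement and public communication, we answer the third question in two ways. One may let a recommendation name an action for every principal (Theorem \ref{thm:main}). Alternatively, one may keep the recommendations of HX and attach all of them to every menu offered. A single class of contracts then serves both on and off the path (Theorem \ref{thm:symmetric}).

\subsection{Related Literature}

The model and the classes $C^R$ and $C^F$ are due to HX, whose argument is the only earlier one we know. We also borrow from them the way contracts in $C^F$ are matched with unrestricted contracts, and the use of single-action contracts to support beliefs under private announcement. Our additions are the counting criterion that handles every step at once, the counterexample, and the corrected statements.

Merging messages that lead to the same action is the standard obedience argument \citep{myerson}. \citet{cp} enrich menus with recommendations in sequential common agency. \citet{bs} and \citet{ds} develop revelation principles for one principal with limited commitment. The difference between addressing two receivers separately and addressing them jointly, which drives our example, is the subject of \citet{fg}.

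\section{Example}\label{sec:example}

There are two principals, with actions $y_1\in\{a,b,e\}$ and $y_2\in\{0,1\}$. The agent has three equally likely types. When $y_2=0$, the payoffs $(u,v_1)$ of the agent and principal 1 are
\[
\begin{array}{|c|c|c|c|}\hline
 & y_1=a & y_1=b & y_1=e\\ \hline
\theta=1 & 2,\ 3 & 1,\ 0 & 0,\ -2\\ \hline
\theta=2 & 1,\ 0 & 2,\ 2 & 0,\ 0\\ \hline
\theta=3 & 1,\ 0 & 0,\ 2 & 1,\ 4\\ \hline
\end{array}
\]
When $y_2=1$, we have $u=3$ and $v_1=0$. Principal 2's payoff is $v_2=y_2-2\cdot\mathbf{1}\{y_1=e\}$.

Let $z^*$ be the allocation in which $y_2=0$ always, and the three types receive $(b,b,e)$ from principal 1. It gives principal 1 the expected payoff $6/3$. Suppose that principal 2 is committed to $0$, and principal 1 deviates by letting the agent choose between the menus $\{a,b\}$ and $\{e\}$.

\subsection{No other message}\label{sec:silent}

Suppose that the choice of menu is all that principal 1 hears. Types 1 and 2 choose $\{a,b\}$, whichever action they expect there. If type 3 joined them, principal 1 would take $b$ (as $0+2+2>3+0+0$), and type 3 would then prefer $e$. Hence type 3 chooses $\{e\}$, and principal 1 takes $a$ from $\{a,b\}$ (as $3+0>0+2$). The outcome is $(a,a,e)$, worth $7/3$ to principal 1. The deviation is profitable.

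\subsection{An overheard message}

Suppose instead that principal 1 also hears a message sent to principal 2. Let all types choose $\{a,b\}$, with types 1 and 3 saying ``$a$'' to principal 2 and type 2 saying ``$b$''. Principal 1 is willing to comply, and each type receives an action she likes best. The outcome is $(a,b,a)$, worth $5/3$. The deviation is deterred.

An unrestricted contract that commits principal 2 to $0$ has many messages to overhear. Its counterpart in $C^R$ has only one. Section \ref{sec:counter} turns this into a counterexample.

\section{Preliminaries}

\subsection{Primitives}

The principals are $\J=\{1,\dots,J\}$, with $J\ge2$. Principal $j$ has a finite action set $Y_j$, and $Y=\prod_jY_j$. The agent's private type $\theta$ lies in a finite set $\Theta$ and has a full-support prior $p$. Payoffs are $v_j(y,\theta)$ for principal $j$ and $u(y,\theta)$ for the agent.

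A \emph{menu} for $j$ is a non-empty subset of $Y_j$. A \emph{contract} $c_j$ is a map from a non-empty message set $M(c_j)$ to menus. The unrestricted space $C_j^\A$ consists of all contracts on a fixed infinite message set $M_j^\A$. Omitting the subscript $j$ denotes a product or a profile.

\subsection{The game}

Given a contract space $C=\prod_jC_j$, play has three stages.
\begin{enumerate}
\item The principals simultaneously offer $c\in C$.
\item The agent, knowing $c$ and $\theta$, sends $m\in M(c)=\prod_jM(c_j)$.
\item The principals simultaneously choose $y_j\in c_j(m_j)$.
\end{enumerate}
At Stage 3, principal $j$ has seen $c$ under public announcement and only $c_j$ under private announcement. He has heard $m$ under public communication and only $m_j$ under private communication. His information sets are the resulting sets of nodes $(c,m)$. By \emph{the three models} we mean all combinations except private announcement with public communication.

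It is convenient to group principals by what they hear. The \emph{channels} are the singletons $K=\{j\}$ under private communication, and the one set $K=\J$ under public communication. Thus the members of $K$ hear exactly $m_K=(m_j)_{j\in K}$. We write $c_K(m_K)=\prod_{j\in K}c_j(m_j)$ and call this set a menu of $c_K$.

\subsection{Perfect Bayesian equilibrium}

Strategies are pure. The agent sends $s(c,\theta)\in M(c)$. Principal $j$ takes $t_j(c,m)\in c_j(m_j)$, where $t_j$ is constant on his information sets. We may therefore write $t_K(c,m_K)$ for the actions on channel $K$. Let $z(c,\theta)=t(c,s(c,\theta))$.

Given a candidate profile $c^*$, an information set of $j$ is \emph{regular} if it contains $(c,s(c,\theta))$ for some $\theta$ and some $c$ with $c_{-j}=c^*_{-j}$. These are the information sets at which $j$ has no evidence that anyone else deviated.

\begin{define}\label{def:eq}
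The triple $(c^*,s,t)$ is a $C$-equilibrium, with allocation $z(c^*,\cdot)$, if:
\begin{description}
\item[(E1)] each $c_j^*$ maximizes $\sum_\theta p(\theta)\,v_j(z((c_j,c^*_{-j}),\theta),\theta)$ over $c_j\in C_j$;
\item[(E2)] for all $c\in C$ and $\theta$, the profile $s(c,\theta)$ maximizes $u(t(c,m),\theta)$ over $m\in M(c)$;
\item[(E3)] at each information set $I$ of each $j$, his action is optimal in his menu, given $t_{-j}$ and some belief on $I\times\Theta$. If $I$ is regular, the belief is derived from $c^*_{-j}$, $s$ and $p$ by Bayes' rule.
\end{description}
\end{define}

This is Definition 1 in HX. As in their proofs, the agent can send only messages in the domain of the contract offered. At a regular information set where $j\in K$ hears $m_K$, and with $c_{-j}=c^*_{-j}$, condition (E3) reads
\begin{equation}\label{eq:obey}
\sum_{\theta:\,s_K(c,\theta)=m_K}p(\theta)\Big[v_j\big(z(c,\theta),\theta\big)-v_j\big(y_j,z_{-j}(c,\theta),\theta\big)\Big]\ge0,\qquad\forall y_j\in c_j(m_j).
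\end{equation}

A $[C^I,C^{II}]$-\emph{equilibrium} is a $\prod_j(\{c_j^*\}\cup C_j^{II})$-equilibrium $(c^*,s,t)$ with $c^*\in C^I$. Let $Z[C^I,C^{II}]$ be the set of allocations of such equilibria in the model at hand. The set to be characterized is $Z[C^\A,C^\A]$.

\section{Simpler contract spaces}

A \emph{recommendation} for a menu $E$ of principal $j$ is an action $y\in E$. The message $[E,y]$ selects the menu $E$, and $y$ is not binding.

\begin{define}[HX]\label{def:classes}
A contract belongs to $C_j^R$ if its messages form a non-empty set of pairs $[E,y]$. It belongs to $C_j^F$ if its messages are the pairs $[E,y]$ for one distinguished menu $E$ and all recommendations $y$, together with a possibly empty set $L$ of other menus, each of which selects itself.
\end{define}

We also let a recommendation address everyone who hears it.

\begin{define}
The classes $\bar C_j^R$ and $\bar C_j^F$ are given by Definition \ref{def:classes}, except that a recommendation for $E$ is an element of $E\times\prod_{k\in K\setminus\{j\}}Y_k$, where $K$ is the channel containing $j$.
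\end{define}

Under private communication $K=\{j\}$, so $\bar C^R=C^R$ and $\bar C^F=C^F$.

\section{Full equilibrium characterization I}

Theorem 2 in HX asserts that $Z[C^\A,C^\A]=Z[C^R,C^F]$ in the three models. We prove the following.

\begin{theo}\label{thm:main}
In each of the three models,
\[
Z[C^R,C^F]\ \subset\ Z[C^\A,C^\A]\ =\ Z[\bar C^R,\bar C^F].
\]
In particular, $Z[C^\A,C^\A]=Z[C^R,C^F]$ under private communication, whether announcement is public or private.
\end{theo}

The proof uses one definition and one proposition, which is proved in Appendix \ref{app:cover}.

\begin{define}
A contract profile $d$ \emph{covers} a contract profile $c$ if, on every channel $K$, the maps $d_K$ and $c_K$ have the same menus, and each such menu $E$ satisfies
\[
|d_K^{-1}(E)|\ \ge\ \min\big\{|c_K^{-1}(E)|,\ |E|\big\}.
\]
\end{define}

\begin{prop}\label{prop:cover}
In any of the three models, let $(c^*,s,t)$ be a $C$-equilibrium. Let $C'$ be a contract space such that, for all $j$ and $y_j\in Y_j$, some contract in $C_j'$ has $\{y_j\}$ as its only menu. Suppose that $d^*\in C'$ and maps $\gamma_j:C_j'\to C_j$ satisfy
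\[
\gamma(d^*)=c^*\qquad\text{and}\qquad d\text{ covers }\gamma(d),\quad\forall d\in C'.
\]
Then some $C'$-equilibrium $(d^*,s',t')$ has the same allocation.
\end{prop}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
The spaces $C^\A$, $C^F$ and $\bar C^F$ contain the required single-action contracts. It remains to choose $d^*$ and $\gamma$ in each direction. We always set $\gamma_j(d_j^*)=c_j^*$.

\medskip\noindent\emph{From simple contracts to unrestricted ones.}
Take a $[C^R,C^F]$-equilibrium with profile $c^*$, and let $C'=C^\A$. Let $d_j^*$ have the menus of $c_j^*$, each selected by infinitely many messages. Any other $d_j\in C_j^\A$ has finitely many menus, so some menu $E$ is selected by infinitely many messages. Let $\gamma_j(d_j)\in C_j^F$ have the menus of $d_j$, with $E$ distinguished. Every $d_j$ then has at least as many messages for each menu as $\gamma_j(d_j)$, so $d$ covers $\gamma(d)$. Hence $Z[C^R,C^F]\subset Z[C^\A,C^\A]$. The same argument gives $Z[\bar C^R,\bar C^F]\subset Z[C^\A,C^\A]$.

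\medskip\noindent\emph{From unrestricted contracts to simple ones.}
Take a $C^\A$-equilibrium with profile $c^*$. Let $d_j^*\in\bar C_j^R$ have the menus of $c_j^*$, each with all its recommendations, and let $C_j'=\{d_j^*\}\cup\bar C_j^F$. For any other $d_j\in C_j'$, let $\gamma_j(d_j)\in C_j^\A$ assign one message to each menu in $L$ and all remaining messages to the distinguished menu.

Consider a menu $E=\prod_{j\in K}E_j$ of $d_K$. If some $E_j$ carries all its recommendations, then
\[
|d_K^{-1}(E)|\ \ge\ |E_j|\prod_{k\in K\setminus\{j\}}|Y_k|\ \ge\ |E|.
\]
Otherwise, exactly one message profile on $K$ selects $E$ under $\gamma(d)$. In either case the covering inequality holds. Hence $Z[C^\A,C^\A]\subset Z[\bar C^R,\bar C^F]$. $\blacksquare$

\section{Full equilibrium characterization II}

We now ask whether the bars in Theorem \ref{thm:main} can be dropped under public communication.

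\subsection{A counterexample}\label{sec:counter}

\begin{theo}\label{thm:counter}
Consider the example of Section \ref{sec:example} under public communication and either kind of announcement. Then $z^*\in Z[C^\A,C^\A]$. However, $z^*\notin Z[C^R,C]$ whenever $C_1$ contains a contract whose menus are $\{a,b\}$ and $\{e\}$, with the former selected by a single message. In particular, $z^*\notin Z[C^R,C^F]$.
\end{theo}

The proof is in Appendix \ref{app:counter}. Taking $C=C^F$ refutes the public-communication case of Theorem 2 in HX. Their Theorem 5 asserts the same equality under private announcement and public communication, with $C^F$ replaced by a larger class, so it fails as well.

Taking $C=C^\A$ locates the error in their Lemma 1, which asserts $Z[C^\A,C^\A]\subset Z[C^R,C^\A]$. Its proof merges messages to a principal that yield the same menu and the same action \emph{of that principal}. Under public communication, those messages may have led another principal to act differently. In our terms, the menu $\{a,b\}\times\{0\}$ is left with one message profile where covering requires two.

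\subsection{A full characterization with one class of contracts}

The original recommendations do suffice if no menu goes without them. Let $C_j^S\subset C_j^R$ consist of the contracts in which every menu offered carries all its recommendations. Such a contract is determined by its collection of menus.

\begin{theo}\label{thm:symmetric}
Under public announcement and public communication,
\[
Z[C^\A,C^\A]=Z[C^R,C^S]=Z[C^S,C^S].
\]
\end{theo}

The proof is in Appendix \ref{app:symmetric}. A deviator cannot limit what he hears, because a rival's equilibrium contract can supply the missing messages. Deviations that ration messages, which $C^F$ is designed to capture, therefore need not be considered in this model.

\section{Conclusion}

In the three models, the generalized menu theorem follows from counting the messages that select each menu. The count is taken principal by principal under private communication, which gives the theorem of HX. It is taken jointly under public communication, where their contract classes must be modified. We have treated only pure strategies, as their theorem does. We offer no replacement for their characterization under private announcement and public communication.

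\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:cover}}\label{app:cover}

Fix $d\in C'$ and write $c=\gamma(d)$.

\medskip\noindent\underline{Strategies.}
For a channel $K$ and a menu $E$ of $c_K$, let
\[
A=\{t_K(c,m_K):c_K(m_K)=E\}\subset E.
\]
By covering, $1\le|A|\le\min\{|c_K^{-1}(E)|,|E|\}\le|d_K^{-1}(E)|$. We can therefore let $t_K'(d,\cdot)$ map $d_K^{-1}(E)$ \emph{onto} $A$. Under private announcement, $K=\{j\}$ and $A$ depends on $d$ only through $d_j$, so we choose the same map for all $d_{-j}$. Thus each $t_j'$ is constant on $j$'s information sets.

Call the pair consisting of the selected menu and the resulting actions on $K$ the \emph{effect} of a message profile on $K$. By construction, each channel has the same set of effects under $(d,t')$ as under $(c,t)$. Choose a map $\sigma_K$ from $c_K$-messages to $d_K$-messages that preserves effects. Let $\sigma$ apply these maps channel by channel, and set $s'(d,\theta)=\sigma(s(c,\theta))$.

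\medskip\noindent\underline{Stages 1 and 2.}
The outcome $z'(d,\theta)=t'(d,s'(d,\theta))$ equals $z(c,\theta)$. Moreover, the agent can induce the same action profiles after $d$ as after $c$. This gives (E2). Since $\gamma(d^*)=c^*$ and $\gamma(d_j,d^*_{-j})=(\gamma_j(d_j),c^*_{-j})$, the allocation is unchanged and (E1) holds.

\medskip\noindent\underline{Stage 3, regular information sets.}
Let $d_{-j}=d^*_{-j}$, so that $c_{-j}=c^*_{-j}$, and let $j\in K$ hear $m_K'$. The set of types who send $m_K'$ is the disjoint union of the sets $\{\theta:s_K(c,\theta)=m_K\}$ over $m_K\in\sigma_K^{-1}(m_K')$. Each non-empty one corresponds to a regular information set of the original equilibrium at which $j$ has the same menu. Since $z'(d,\cdot)=z(c,\cdot)$, adding the inequalities (\ref{eq:obey}) over these sets gives (\ref{eq:obey}) at $m_K'$.

\medskip\noindent\underline{Stage 3, other information sets.}
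Let $I'$ be the information set of $j\in K$ that contains $(d,m')$. Choose $m\in M(c)$ such that $m_K$ has the same effect as $m_K'$, and let $I$ be his information set containing $(c,m)$. He has the same menu and takes the same action at $I$ and $I'$. That action is optimal against the distribution on the finite set $Y_{-j}\times\Theta$ induced by his belief at $I$. Any belief is permitted at $I'$. It thus suffices to show that each $y_{-j}$ played at a node of $I$ is also played at a node of $I'$.

Under public announcement, a node of $I$ has the form $(c,m_K,\tilde m_{-K})$, and the same actions are played at $(d,m_K',\sigma_{-K}(\tilde m_{-K}))\in I'$. Under private announcement, communication is private too. Then $I'$ contains a node at which each $k\ne j$ has offered a contract whose only menu is $\{y_k\}$. Hence (E3) holds. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:counter}}\label{app:counter}

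At Stage 3, action $1$ is strictly dominant for principal 2 whenever his menu contains it.

\medskip\noindent\underline{$z^*\notin Z[C^R,C]$.}
Suppose that a $[C^R,C]$-equilibrium with profile $c^*$ has allocation $z^*$. If a menu of $c_2^*$ contained $1$, the agent could obtain $3$, whereas $z^*$ gives her at most $2$. So the only menu of $c_2^*$ is $\{0\}$. As $c_2^*\in C_2^R$, its only message is $[\{0\},0]$.

Let principal 1 deviate to the contract in the statement. Exactly one message profile selects $\{a,b\}$. Types 1 and 2 send it, so the information set it leads to is regular. By Section \ref{sec:silent}, principal 1 obtains $7/3>6/3$, contradicting (E1).

\medskip\noindent\underline{$z^*\in Z[C^\A,C^\A]$.}
Let $c_1^*$ have the menus $\{b\}$ and $\{e\}$, and let $c_2^*$ be the contract whose only menu is $\{0\}$. For any $c_1\in C_1^\A$, let $U$ be the union of its menus, and define $f:\Theta\to U$ as follows.
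\[
\begin{array}{|c|c|c|c|c|c|}\hline
U & \{a,b\},\ \{a,b,e\} & \{a\},\ \{a,e\} & \{b,e\} & \{b\} & \{e\}\\ \hline
(f(1),f(2),f(3)) & (a,b,a) & (a,a,a) & (b,b,e) & (b,b,b) & (e,e,e)\\ \hline
\sum_\theta v_1(f(\theta),0,\theta) & 5 & 3 & 6 & 4 & 2\\ \hline
\end{array}
\]
Given $y_2=0$, the payoff table shows that
\begin{enumerate}
\item[(i)] $f(\theta)$ is a best action in $U$ for type $\theta$;
\item[(ii)] each value $y$ of $f$ is a best action in $U$ for principal 1, conditional on $f(\theta)=y$.
\end{enumerate}
For (ii), the sums of $v_1$ under $(a,b,e)$ are $(3,2,2)$ on $\{1,3\}$, $(0,2,0)$ on $\{2\}$, $(3,4,2)$ on $\Theta$, $(3,2,-2)$ on $\{1,2\}$, and $(0,2,4)$ on $\{3\}$.

Fix distinct messages $\mu_a,\mu_b,\mu_e\in M_2^\A$. For each value $y$ of $f$, fix $m_y\in M_1^\A$ with $y\in c_1(m_y)$.

At Stage 3, principal 2 takes $1$ whenever he can, which is optimal under every belief. After $(m_y,\mu_y)$, principal 1 conditions the prior on $f(\theta)=y$ and takes $y$. After any other message pair, he believes that $\theta=1$ and takes a best action in his menu against $y_2=0$. Under private announcement, he always believes that $c_2=c_2^*$. Under public announcement, he can infer $y_2$, and if $y_2=1$ he is indifferent among all actions. By (ii), his actions are optimal in both cases.

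At Stage 2, if $c_2=c_2^*$, type $\theta$ sends $(m_y,\mu_y)$ with $y=f(\theta)$. This is optimal by (i), and it makes principal 1's beliefs Bayesian at his regular information sets. If $c_2\ne c_2^*$, some menu of $c_2$ contains $1$. The agent selects such a menu and obtains her maximal payoff $3$, whatever she sends to principal 1. If in addition $c_1=c_1^*$, we let her select $\{e\}$.

At Stage 1, the profile $c^*$ yields $z^*$. By the last row of the table, no deviation gives principal 1 more than $6/3$. Principal 2 obtains $-2/3$ on the path and $-1$ after any deviation. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:symmetric}}\label{app:symmetric}

The only channel is $\J$. Take a $C^\A$-equilibrium with profile $c^*$, and let $C'=C^S$. Let $d_j^*$ have the menus of $c_j^*$, and set $\gamma_j(d_j^*)=c_j^*$. Map every other $d_j$ to an unrestricted contract with the same menus. Under any $d\in C^S$, each menu $E=\prod_jE_j$ is selected by exactly $|E|$ message profiles, so $d$ covers $\gamma(d)$. Proposition \ref{prop:cover} and $C^S\subset C^R$ give
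\[
Z[C^\A,C^\A]\subset Z[C^S,C^S]\subset Z[C^R,C^S].
\]

Conversely, take a $[C^R,C^S]$-equilibrium with profile $c^*$, and let $C'=C^\A$. Let $d_j^*$ have the menus of $c_j^*$, each selected by infinitely many messages, and set $\gamma_j(d_j^*)=c_j^*$. Map every other $d_j$ to the contract in $C_j^S$ with the same menus. If $d_j=d_j^*$ for some $j$, every menu of $d_\J$ is selected by infinitely many message profiles, so $d$ covers $\gamma(d)$. Under public announcement, the construction in Appendix \ref{app:cover} treats each $d$ separately, and we use it at these profiles.

Suppose finally that $d_j\ne d_j^*$ for all $j$. As $J\ge2$, the profile $d$ does not enter (E1), and no information set after $d$ is regular. For each $m'\in M(d)$, choose $m\in M(\gamma(d))$ selecting the same menus. At $(d,m')$, copy the actions and the beliefs about $\theta$ from $(\gamma(d),m)$. Let the agent send a best reply, which exists because $Y$ is finite. Then (E2) and (E3) hold after $d$ as well. Hence $Z[C^R,C^S]\subset Z[C^\A,C^\A]$. $\blacksquare$

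\begin{thebibliography}{9}

\bibitem[Bester and Strausz(2001)]{bs}
Bester, H., and R. Strausz (2001): ``Contracting with Imperfect Commitment and the Revelation Principle: The Single Agent Case,'' \emph{Econometrica}, 69, 1077--1098.

\bibitem[Calzolari and Pavan(2008)]{cp}
Calzolari, G., and A. Pavan (2008): ``On the Use of Menus in Sequential Common Agency,'' \emph{Games and Economic Behavior}, 64, 329--334.

\bibitem[Doval and Skreta(2022)]{ds}
Doval, L., and V. Skreta (2022): ``Mechanism Design with Limited Commitment,'' \emph{Econometrica}, 90, 1463--1500.

\bibitem[Farrell and Gibbons(1989)]{fg}
Farrell, J., and R. Gibbons (1989): ``Cheap Talk with Two Audiences,'' \emph{American Economic Review}, 79, 1214--1223.

\bibitem[Han and Xiong(2023)]{hx}
Han, S., and S. Xiong (2023): ``Common Agency with Non-Delegation or Imperfect Commitment,'' arXiv:2309.11595.

\bibitem[Martimort and Stole(2002)]{ms}
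Martimort, D., and L. Stole (2002): ``The Revelation and Delegation Principles in Common Agency Games,'' \emph{Econometrica}, 70, 1659--1673.

\bibitem[Myerson(1982)]{myerson}
Myerson, R. B. (1982): ``Optimal Coordination Mechanisms in Generalized Principal-Agent Problems,'' \emph{Journal of Mathematical Economics}, 10, 67--81.

\bibitem[Peters(2001)]{peters}
Peters, M. (2001): ``Common Agency and the Revelation Principle,'' \emph{Econometrica}, 69, 1349--1372.

\end{thebibliography}

\end{document}
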